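\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Li}{\mathcal L_1(T)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Int}{Int}
\newcommand{\RotR}{\operatorname{Rot}_{\R}}

\title{On the periods of degree 1 maps of graphs with one circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alsed\`a and Ruette proved that a degree 1 map of the graph $\sigma$ with an
integer in the interior of its rotation interval has all periods, with the
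possible exception of either $1$ or $2$. We extend this to all graphs with one
circuit. For each number $e$ of endpoints we give an explicit finite list of
sets, one of which must consist of periods, and we show that this conclusion is
optimal. In particular, there is a period $k\le e+1$ all of whose multiples
greater than $e+k$ are periods. We also determine, for $\sigma$, all possible
sets of periods of a given interior rotation number.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the periods of degree 1 maps of a graph that consists of a
circle with finitely many trees attached. Sharkovsky's description of the sets of
periods of interval maps has analogues for stars \cite{Bal}, trees \cite{AJM} and
the circle \cite{Mis,ALM}. For the graph $\sigma$, a circle with one segment
attached, the maps that fix the branching point were treated in \cite{LL}.

A degree 1 circle map has all periods when an integer lies in the interior of its
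rotation interval. Alsed\`a and Ruette built a rotation theory for graphs with
one circuit \cite{AR08}, and showed that the same hypothesis gives all
sufficiently large periods, with a threshold depending on the map. The main
theorem of their paper \cite{AR15}, which is the closest earlier result to ours,
says that on $\sigma$ the set of periods is then $\N$, $\N\setminus\{1\}$ or
$\N\setminus\{2\}$.

Our first aim is to find what this theorem becomes for an arbitrary number $e$ of
endpoints. As soon as $e\ge2$, there is no bound on the number of missing
periods. Nevertheless, we determine exactly which sets of periods can be missing.
The proof does not use the theorem of \cite{AR15}, and recovers it when $e=1$.

Our second aim concerns the periods of a single rotation number in the interior
of the rotation interval. Their description was left open in \cite{AR15}. We show
that, already on $\sigma$, they obey no restriction beyond the cofiniteness
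proved in \cite{AR08}.

The main tool is to cut the space at one point and to read periods off the binary
itinerary of that point. The function $\tau$ used for this is a two-sequence form
of the $\rho$-function from the theory of quadratic Hubbard trees \cite{BS}, and
Lemma~\ref{dilate} is a symbolic form of renormalization. For forcing of periods
in that setting, see \cite{Zh}. The comparison of a point moving right with a
point moving left in Subsection~\ref{fix} is in the spirit of
\cite[Lemma~3.9.1]{ALM} and \cite{AR15}.

\section{Definitions and statements of the main results}

\subsection{Covering space, periods and rotation interval}

Let $G$ be a connected finite graph with exactly one circuit and with $e\ge1$
endpoints. Its universal covering $T$ is a line $\R$ with compact trees attached.
We write $x\mapsto x+1$ for the generator of the deck group, and
$r\colon T\to\R$ for the retraction that collapses each attached tree. The arc
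from $a$ to $b$ is $[a,b]$, and $(-\infty,a]$ is the ray from the left end of
$\R$ to $a\in T$.

Let $\Li$ be the class of continuous maps $F\colon T\to T$ with $F(x+1)=F(x)+1$.
Such a map induces a map of $G$, whose set of least periods is denoted by
$\Per(F)$. The rotation number of $x$ is $\lim r(F^n(x))/n$, when this limit
exists. The rotation numbers of the points of $\R$ form a compact interval
$\RotR(F)$ \cite[Theorem~3.1]{AR08}. We write $\Per(p/q,F)$ for the set of
periods of the periodic orbits with rotation number $p/q$. If $p,q$ are coprime,
then
\begin{equation}\label{power}
nq\in\Per(p/q,F)\iff F^q-p\text{ has a point of least period $n$ in $T$},
\end{equation}
because for such points $F^j(x)=x+i$ forces $i/j=p/q$.

Points of $\R$ are called \emph{real}, and the other points of $T$ are called
\emph{outer}. If $x$ is outer, we say that $y$ is \emph{above} $x$, and write
$x\preceq y$, when $x\in[r(y),y]$. The points above $x$ form a compact tree
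$T_x$, possibly reduced to $x$. An \emph{antichain} is a family of outer points,
none of which is above another one modulo $1$. An antichain has at most $e$
elements. If it has exactly $e$, then modulo $1$ it meets every attached tree.

We shall constantly use the inclusions
\[
F([a,b])\supset[F(a),F(b)],\qquad F((-\infty,a])\supset(-\infty,F(a)].
\]
Set $\varphi=r\circ F|_\R$. This map is constant near every $u$ such that $F(u)$
is outer. By looking at the first zero of $\varphi-\id$ after $v$, we deduce that
\begin{equation}\label{cross}
v<w,\ \varphi(v)<v,\ \varphi(w)\ge w\ \Longrightarrow\
F\text{ has a fixed point in }(v,w].
\end{equation}
For the same reason, the map
\[
\lambda(v)=\min\{u\in\R:\varphi(u)\ge v\}\qquad(v\in\R)
\]
satisfies $F(\lambda(v))=v$. It is strictly increasing and commutes with integer
translations.

\subsection{Statement of the results}

We call \emph{basic} the following finitely many sets, where $k,m,q$ are positive
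integers:
\begin{align*}
A(q)&=\{q\}\cup\{n:n\ge e+2\}, && q\mid e+1,\\
B(k,m,q)&=\{k,kq\}\cup\{kn:n\ge m+2\}, && km\le e,\quad q\mid m+1,\quad q\ge2.
\end{align*}

\begin{MainTheorem}\label{A}
If $F\in\Li$ and $\Int(\RotR(F))$ contains an integer, then $\Per(F)$ contains a
basic set.
\end{MainTheorem}

For $e=1$ the basic sets are $\N\setminus\{2\}$, $\N\setminus\{1\}$ and $\N$,
which gives the trichotomy of \cite{AR15}. For $e=2$ the theorem says that
$\Per(F)$ contains $\N\setminus\{2,3\}$, $\N\setminus\{1,2\}$ or $2\N$. The next
result shows that the conclusion is optimal for every $e$.

\begin{MainTheorem}\label{B}
For every $e\ge1$, every basic set $S$ and every $M\in\N$, there exist a graph
with one circuit and $e$ endpoints and a map $F\in\Li$ such that
$0\in\Int(\RotR(F))$ and $\Per(F)\cap[1,M]=S\cap[1,M]$.
\end{MainTheorem}

The following consequences are immediate.

\begin{MainCorollary}
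Under the hypothesis of Theorem~\ref{A}, there is a period $k\le e+1$ all of whose
multiples greater than $e+k$ are periods, and any $e+1$ consecutive positive
integers include a period. A finite set is disjoint from the set of periods of
some such map, on some graph with one circuit and $e$ endpoints, if and only if
it is disjoint from a basic set.
\end{MainCorollary}

Optimality refers here to the class of all graphs with one circuit and $e$
endpoints. For a particular graph a shorter list may suffice. We do not describe
which supersets of the basic sets occur.

Nothing similar holds for one rotation number at a time.

\begin{MainTheorem}\label{D}
Let $G=\sigma$, and let $p\in\Z$ and $q\in\N$ be coprime. The sets $\Per(p/q,F)$,
for $F\in\Li$ with $p/q\in\Int(\RotR(F))$, are exactly the cofinite subsets of
$q\N$.
\end{MainTheorem}

Section~\ref{words} contains the symbolic tools, and Section~\ref{trees} applies
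them to orbits that visit the attached trees. Theorems~\ref{A} and~\ref{B} are
proved in Section~\ref{main}, and Theorem~\ref{D} in Section~\ref{last}.

\section{Itineraries and periodic points}\label{words}

\subsection{Free words}

Let $D\subset\N$ be nonempty, with indicator sequence $(\nu_s)_{s\ge1}$. A
\emph{word} is a periodic sequence $a\in\{0,1\}^\Z$. Given a word $a$, put
\[
\tau(i)=\min\{j>i:a_j\ne\nu_{j-i}\}\in\Z\cup\{\infty\}.
\]
An \emph{$n$-thread} of $a$ is a nonempty set $R=R+n\subset\Z$ in which the
successor of every element $i$ is $\tau(i)$. A word of least period $n$ is
\emph{$D$-free} if it contains a $1$ and has no $n$-thread. Let $P(D)$ be the set
of least periods of $D$-free words. Exchanging the two letters shows that, when
$D\ne\N$,
\begin{equation}\label{swap}
P(D)\setminus\{1\}=P(\N\setminus D)\setminus\{1\}.
\end{equation}

\begin{lemma}\label{cut}
Let a metric space $X$ be the union of closed sets $X_0,X_1$, where
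$X_0\cap X_1=\{x\}$ and $X_1$ is a compact tree. Let $g\colon X\to X$ be
continuous. Suppose that $x$ is not periodic and that
$D=\{s\ge1:g^s(x)\in X_1\}$ is nonempty. Then every element of $P(D)$ is a least
period of $g$.
\end{lemma}

\begin{proof}
Let $a$ be $D$-free of least period $n$, shifted so that $a_0=1$. Let
$r_\eps\colon X\to X_\eps$ collapse $X_{1-\eps}$ to $x$. Since $X_1$ has the
fixed point property, there is an $n$-periodic sequence with
$y_i=r_{a_i}(g(y_{i-1}))$ for all $i$.

Let $i<j$ be consecutive elements of $R=\{i:y_i=x\}$. For $i<l<j$ no collapse
occurs, so $y_l=g^{l-i}(x)$ and $a_l=\nu_{l-i}$. The point $g^{j-i}(x)\ne x$ is
collapsed by $r_{a_j}$, so $a_j\ne\nu_{j-i}$. Thus $R$ would be an $n$-thread if
it were nonempty. Hence $(y_i)$ is an orbit of $g$ that avoids $x$ and has
itinerary $a$, and its least period is $n$.
\end{proof}

\subsection{Periods of free words}

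\begin{lemma}\label{minimal}
If $n\in D$ and no proper divisor of $n$ lies in $D$, then $n\in P(D)$.
\end{lemma}

\begin{proof}
Every nonempty periodic set $R\subset\Z$ is a thread of exactly one word $a^R$.
Namely, if $i$ is the last element of $R$ before $j$, then $a^R_j=\nu_{j-i}$ for
$j\notin R$, and $a^R_j=1-\nu_{j-i}$ for $j\in R$.

Fix $c\ge1$, and pair each nonempty $c$-periodic set $R\not\ni0$ with
$R\cup c\Z$. Exactly one member of each pair has $a^R_0=1$. The only unpaired set
is $c\Z$, for which $a^R_0=1-\nu_c$. So $2^{c-1}-\nu_c$ nonempty $c$-periodic
sets have $a^R_0=1$, whereas $2^{c-1}$ words of period $c$ have $a_0=1$.

By M\"obius inversion over the divisors of $n$, among objects of least period $n$
there is one more such word than such set. An $n$-thread of a word of least
period $n$ has least period $n$. Hence one of these words has no $n$-thread.
\end{proof}

We denote by $D^*$ the longest initial segment of $D$ that consists of multiples
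of $\min D$.

\begin{lemma}\label{dilate}
If $d=\min D$, then $d\cdot P(D^*/d)\subset P(D)$.
\end{lemma}

\begin{proof}
Let $a'$ be $(D^*/d)$-free of least period $n$. Define $a_{di}=a'_i$, and $a_j=0$
for $j\notin d\Z$. This word has least period $dn$. Let $\tau$ and $\tau^*$ be
its functions relative to $D$ and $D^*$.

If $i\notin d\Z$ and $j$ is the position of the first $1$ after $i$, then
$\tau(i)=\min(i+d,j)$. So the $\tau$-orbit of $i$ first meets $d\Z$ at $j$.

Now let $i\in d\Z$. If $\tau(i)\ne\tau^*(i)$, then $\tau(i)=i+s\notin d\Z$, where
$s=\min(D\setminus D^*)$, and $\tau^*(i)$ is the position of the first $1$ after
$i+s$. In all cases, therefore, $\tau^*$ is the first return map of $\tau$ to
$d\Z$. A $dn$-thread $R$ of $a$ would give the $n$-thread $(R\cap d\Z)/d$ of
$a'$. So $a$ is $D$-free.
\end{proof}

\begin{lemma}\label{tail}
Suppose that $\min D=1$, that $\max D=m$, and that $D$ contains at least one of
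any two consecutive integers in $[1,m+1]$. Let $q=\min(\N\setminus D)$. Then
$P(D)\supset\{1,q\}\cup\{n:n\ge m+2\}$.
\end{lemma}

\begin{proof}
Lemma~\ref{minimal} and \eqref{swap} give $1$ and $q$. For $n\ge m+2$, let $a$ be
the $n$-periodic word with $a_i=\nu_i$ for $1\le i\le n$. It has exactly one
maximal run of two or more zeros per period, so its least period is $n$.

For $1\le i\le m$ we have $\tau(i)\le m+2$, because $a_{m+1}=a_{m+2}=0$ while
$\nu_{m+1-i}$ and $\nu_{m+2-i}$ are not both zero. For $m<i<n$ we have
$\tau(i)=i+1$. So an $n$-thread would contain $n$, and hence $0$. This is
impossible, since $\tau(0)=n+1$.
\end{proof}

\begin{proposition}\label{key}
If $D^*\subset[1,e]$, then $P(D)$ contains a basic set $B(k,m,q)$.
\end{proposition}

\begin{proof}
We argue by induction on $e$. If $d=\min D\ge2$, apply the induction hypothesis
to $D^*/d\subset[1,\lfloor e/d\rfloor]$, and then Lemma~\ref{dilate}. The
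resulting basic set has $k\ge2$.

If $d=1$, then $D=D^*$. Put $m=\max D$, $E=\N\setminus D$ and $q=\min E\ge2$. If
$m+1\in E^*$, then $q$ divides every element of $E\cap[1,m+1]$, and
Lemma~\ref{tail} gives $B(1,m,q)$. Otherwise $E^*\subset[1,e]$. The previous
paragraph then applies to $E$, and \eqref{swap} ends the proof.
\end{proof}

\section{Orbits that visit the attached trees}\label{trees}

We say that $F\in\Li$ is \emph{of tree type} if $\Per(F)$ contains a basic set
$B(k,m,q)$.

\subsection{Cutting and truncating}

For an outer point $x$, set $D(x)=\{s\ge1:F^s(x)\in T_x+\Z\}$. If this set is
nonempty and $x$ is not periodic modulo $1$, then Lemma~\ref{cut} applied in $G$
gives
\begin{equation}\label{outer}
P(D(x))\subset\Per(F).
\end{equation}
For a real point $u$, set $D^+(u)=\{s\ge1:r(F^s(u))\ge u\}$.

\begin{lemma}\label{real}
Let $Z\subset\R$ be unbounded above, with $F(Z)\subset Z$ and $F\le\id$ on $Z$.
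Suppose that the orbit of $u\in\R\setminus Z$ meets $Z$ and that
$D^+(u)\ne\emptyset$. Then $P(D^+(u))\subset\Per(F)$. In particular, if
$D^+(u)\subset[1,e]$, then $F$ is of tree type.
\end{lemma}

\begin{proof}
Choose $b\in Z$ to the right of the orbit of $u$. Let $X=r^{-1}((-\infty,b])$ and
$X_1=r^{-1}([u,b])$, and let $g$ be $F|_X$ followed by the retraction onto $X$.
The point $u$ is not periodic. The orbits of $u$ and of $b$ are the same for $g$
and $F$, so every cycle of $g$ is a cycle of $F$. Now use Lemma~\ref{cut},
\eqref{power} and Proposition~\ref{key}.
\end{proof}

For an antichain $V$, the \emph{truncation} $F_V\in\Li$ is $F$ followed by the
collapse of $T_v+j$ to $v+j$, for all $v\in V$ and $j\in\Z$. It has the same map
$\varphi$ and the same real fixed points as $F$. Its periodic orbits modulo $1$
that avoid $V+\Z$ are orbits of $F$.

\subsection{Situations that imply a basic set of periods}

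An \emph{excursion} is a finite piece of orbit that consists of outer points and
after which all iterates are real.

\begin{lemma}\label{up}
If some point of an excursion is above an earlier one modulo $1$, then $F$ is of
tree type.
\end{lemma}

\begin{proof}
We work modulo $1$, and denote the orbit by $(x_t)$. Let $x_i$ be the last point
that has a later point above it, and let $x_M$ be the last point above $x_i$. Let
$V$ be the antichain of minimal elements of $\{x_{i+1},\dots,x_M\}$.

By the choice of $i$, we have $x_M\in V$. For the same reason, the collapse
sends each $x_t$ with $i<t\le M$ to some $x_{t'}\in V$ with $t'\ge t$, and it
fixes $x_t$ for $t>M$. So no point of $V$ is periodic for $F_V$, and
$\Per(F_V)\subset\Per(F)$.

The $F_V$-orbit of $x_i$ runs through distinct points of $V$ up to $x_M$, and
continues with $x_{M+1},x_{M+2},\dots$. Thus the set $D(x_i)$, computed for
$F_V$, is a nonempty subset of $[1,e]$. Apply \eqref{outer} and
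Proposition~\ref{key} to $F_V$.
\end{proof}

The next lemma concerns an orbit that starts by moving left, and soon afterwards
travels about one turn to the right.

\begin{lemma}\label{wide}
Let $y\in\R$ satisfy $\lambda(y)>y$, and suppose that its orbit $x_i=F^i(y)$ is
eventually real. Put $b_i=r(x_i)$. Suppose that, for some $1\le t<N\le e+1$, one
of the following holds:
\begin{enumerate}
\item[(i)] $b_t\le b_N-1$;
\item[(ii)] $b_1,\dots,b_{N-1}\le b_N$, and $\varphi\le b_N-1$ on
$(-\infty,b_t]$.
\end{enumerate}
Then $\Per(F)$ contains a basic set.
\end{lemma}

\begin{proof}
Assume that $F$ is not of tree type, and fix $n\ge e+1$. We show that some
divisor of $n$ is a period, and that $n$ itself is a period if $n\ge e+2$. This
gives a set $A(q)$.

Let $p$ be the largest integer $\le0$ such that
$\xi:=\lambda^{n-N}(y)+p\le b_N$. Note that $\lambda(\xi)>\xi$. Put $v_N=\xi$,
and for $i=N-1,\dots,1$ choose $v_i\in(-\infty,x_i]$ with $F(v_i)=v_{i+1}$.
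Continue this orbit forwards. Then
\begin{equation}\label{track}
v_N,\dots,v_n\in\R,\qquad v_{n+s}=x_s+p\quad(s\ge0).
\end{equation}
We select an outer point $v_i$, with $1\le i<N$, as follows.

\smallskip
\noindent\textbf{Case 1:} \emph{$r(v_i)<\xi$ for some $i<N$.} Take the last such
$i$. Since $r(v_i)<\lambda(\xi)$ and $r(v_{i+1})\ge\xi$, the point $v_i$ is
outer.

\smallskip
\noindent\textbf{Case 2:} \emph{$r(v_j)\ge\xi$ for all $j<N$.} Since
$r(v_1)\le b_1<y\le\xi-p$, we have $p<0$, and hence $\xi>b_N-1$. So (i) fails,
(ii) holds, and the numbers $r(v_j)$ and $b_j$, for $1\le j\le N$, all lie in
$W=(b_N-1,b_N]$. By (ii), $v_t$ cannot be real. Take $i=t$.

\smallskip
In both cases $v_i+p\preceq v_{i+n}$. Let $c$ be the least divisor of $n$ such
that
\[
cp/n\in\Z\quad\text{and}\quad v_i+cp/n\preceq v_{i+c}.
\]
Write $p/n=p_0/n_0$ in lowest terms, and apply Lemmas~\ref{cut}
and~\ref{minimal} to $F^{n_0}-p_0$, with $X=T$ and $X_1=T_{v_i}$. By
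\eqref{power}, $c\in\Per(F)$. It remains to reach a contradiction when $n\ge e+2$
and $c<n$.

In Case~2, the point $v_{i+c}$ is outer, so \eqref{track} gives
$r(v_{i+c})\in W\cup(W+p)$. Thus $cp/n\in\{0,p\}$, which is absurd.

In Case~1, the point $v_{i+c}$ is outer and $r(v_{i+c})\le r(v_i)<\xi$. By the
choice of $i$ and \eqref{track}, $i+c>n$. Hence $c\le n-c<i\le e$. Since $n>N$,
we have $\xi=\lambda(F(\xi))$, and so
\[
\varphi(r(v_i))<F(\xi)<\xi\le r(v_{i+1}).
\]
There are therefore outer points $w^-\prec w^+\preceq v_i$ with $F(w^+)=\xi$ and
$F(w^-)=F(\xi)$. The orbit of $w^+$ reaches $v_{i+c}$ in $1+i+c-N\le c$ steps,
and its first two iterates are real. So $h=\min D(w^+)$ satisfies $3\le h\le c$.
By \eqref{outer} and Lemma~\ref{minimal}, $h\in\Per(F)$.

Let $F'=F_{\{w^+\}}$. For this map $w^+$ has period $h$ modulo $1$, so
$\Per(F')\subset\Per(F)$. The point $w^-$ is not periodic modulo $1$, because it
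has the same image as the periodic point $\xi$. Let $D$ be the set $D(w^-)$
computed for $F'$. Since $(F')^j(w^-)=(F')^{j+1}(w^+)$ for $j\ge1$, the indicator
of $D$ is $h$-periodic, $h-1\in D$, and $1,h\notin D$. Put $d=\min D\ge2$. The
successor of $h-1$ in $D$ is $h+d$, and $d$ cannot divide both of these numbers.
So $D^*\subset[1,h-1]\subset[1,e]$. By \eqref{outer} and Proposition~\ref{key},
$F'$ is of tree type, and hence so is $F$. This is a contradiction.
\end{proof}

\section{Periods when 0 is in the interior of the rotation interval}\label{main}

We first construct the maps of Theorem~\ref{B}, and then prove Theorem~\ref{A}.

\subsection{Construction of the examples}

Both constructions use a star with $q$ arms $S_i$, which join the centre to
points $u_i$ ($i\in\Z/q\Z$), and segments $L_j$ attached at $u_{j\bmod q}$. Maps
of one arc onto another are affine. We also use the standard fact that a compact
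interval $J\subset\R$ with $F^j(J)\supset J+p$ contains a point of rotation
number $p/j$.

\medskip
\noindent\textbf{The sets $A(q)$.}
Put the centre at $0$, and let $S_0=[0,\frac12]\subset\R$. The other arms and the
segments $L_1,\dots,L_e$ lie off the line. Since $q\le e+1$, the graph has $e$
endpoints. Let $\eps=1/(2e+4)$, and define $F$ as follows:
\begin{itemize}
\item $[0,\frac14]$ is mapped onto $[-\eps,u_1]$, and $S_i$ onto
$[-\eps,u_{i+1}]$ for $1\le i<q$;
\item on $[\frac14,\frac12]$, the image runs from $u_1$ to the tip of $L_1$ and
back;
\item on $I=[\frac12,\frac12+\eps]$, it runs from $u_1$ to $0$ and then to
$\frac12$;
\item $F(x)=x-\eps$ on $[\frac12+\eps,1]$;
\item $L_j$ is mapped onto $L_{j+1}$ for $j<e$, and $L_e$ onto
$[\frac12,\frac54]$.
\end{itemize}
Then $F^{q+e+1}([0,\frac14])\supset[0,\frac14]+1$ and $F^{e+3}(I)\supset I-1$, so
$0\in\Int(\RotR(F))$.

Consider a cycle in $G$. If it meets some $L_j\setminus\{u_j\}$, then it meets
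all $e$ of these sets, as well as $(\frac14,\frac12)$ and $(\frac12,\frac54]$. So
its period is at least $e+2$. If it avoids these $e$ sets but meets
$(\frac12,1]$, then it meets $[1-\eps,1]$, and from there it moves through at
least $e+2$ points in steps of length $\eps$. Any other cycle visits the sets
$S_i\setminus\{0\}$ cyclically with a nondecreasing return map, and so has
period~$q$.

Thus $\Per(F)\subset A(q)$. Equality follows from Theorem~\ref{A}, because $A(q)$
contains no other basic set. Indeed, $B(k,m,q')\subset A(q)$ would force $k=q$,
and then $q<kq'\le k(m+1)\le e+1$.

\medskip
\noindent\textbf{The sets $B(k,m,q)$.}
Let $Y$ be the star together with $L_0,\dots,L_m$, and let $o$ be the tip of
$L_0$. Define $g\colon Y\to Y$, fixing $o$ and the centre, as follows:
\begin{itemize}
\item $L_0$ is mapped onto $[o,u_1]$, and $S_i$ onto $S_{i+1}$ for $i\ne0$;
\item the inner half of $S_0$ is mapped onto $S_1$, and on the other half the
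image runs to the tip of $L_1$ and back;
\item $L_j$ is mapped onto $L_{j+1}$ for $1\le j<m$;
\item the inner half of $L_m$ is mapped onto $L_0$, and its other half $L'$
to~$o$.
\end{itemize}
A cycle that meets $L_j\setminus\{u_j\}$ for some $j\ge1$ meets all these sets
for $0\le j\le m$, and also $S_0$. So its period is at least $m+2$. As above, the
other cycles have period $1$ or $q$. Let $x\in S_0$ be the preimage of the tip of
$L_1$. Cutting at $x$, with the centre in $X_1$, gives $D=\{s\le m:q\nmid s\}$.
By Lemmas~\ref{cut} and~\ref{tail}, the set of periods of $g$ is exactly
$B(1,m,q)$.

Choose an iterated preimage $v$ of $x$ with $v,g(v),\dots,g^M(v)\in L_0$. For
each $j\in\Z$, attach a copy $Y_j$ of $Y$ to $\R$ by identifying $o$ with $j/k$.
Map $Y_j$ to $Y_{j-1}$ by $g$ if $k\mid j$, and by the identity otherwise. On
$\R$, take a nondecreasing degree 1 map that sends $j/k$ to $(j-1)/k$ and is
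constant on $J=[0,1/(2k)]$. Now make two changes, and extend them by periodicity.
On $J$, let the image run from $-1/k$ to the copy of $v$ in $Y_{-1}$ and back.
Map the copy of $L'$ in $Y_0$ onto $[-1/k,R]$, where $R$ is large. Finally, attach
$e-km$ further segments at each integer, and let $F$ be constant on each of them.

The real cycles have period $k$. The outer cycles have exactly the periods $kn$,
with $n\in B(1,m,q)$. Any other cycle enters $(o,v]$, and so has period greater
than $M$. The point $0$ has rotation number $-1/k$. Some point of $J$ reaches the
tip of $L'\subset Y_0$, modulo $1$, along an orbit segment that does not depend
on $R$. For large $R$, some image of $J$ therefore contains $J+1$. This proves
Theorem~\ref{B}.

\subsection{Shortest jumps}

We turn to Theorem~\ref{A}. After subtracting an integer from $F$, we have
$0\in\Int(\RotR(F))$. \emph{For the rest of this section we assume that $\Per(F)$
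contains no basic set.} Every statement has a mirror version, obtained by
reversing the orientation of $\R$.

Let $\Lambda$ be the set of points whose whole orbit is real. It is invariant
under $F$, $\lambda$ and integer translations. It is nonempty, since it contains
every accumulation point of $(\lambda^j(0))_j$ modulo $1$.

Let $z\in\Lambda$. Some real point to the left of $z$ has positive rotation
number, so $F^\ell(y)=z$ for some real $y<z$ and some $\ell\ge1$. Choose such a
pair with $\ell$ least. We call the sequence $x_i=F^i(y)$, $0\le i\le\ell$, a
\emph{jump to $z$ from the left}, and we write $b_i=r(x_i)$. By minimality,
\begin{equation}\label{left}
r(F^t(u))<z\qquad\text{for all real }u<z\text{ and all }t<\ell,
\end{equation}
and $x_1,\dots,x_{\ell-1}$ is an excursion, possibly empty.

\begin{lemma}\label{jump}
Either $x_1,\dots,x_{\ell-1}$ form an antichain, and then $\ell\le e+1$, or
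$b_t\le b_N-1$ for some $1\le t<N\le\min(e+1,\ell-1)$.
\end{lemma}

\begin{proof}
Suppose they do not form an antichain. Let $x_N$ be the first of them that is
comparable modulo $1$ with an earlier one, say $x_t$. Then $N\le e+1$. By
Lemma~\ref{up}, $x_N\preceq x_t+j$, where $j=b_N-b_t\in\Z$. Hence
$x_N\in F^t((-\infty,y+j])$, and the minimality of $\ell$ forces $j\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{A} when $F$ has no real fixed point}

If $\varphi(w)=w$, then $\varphi$ is constant near $w$. So $\varphi<\id$ just to
the right of $w$, and \eqref{cross} gives a fixed point in $(w,w+1]$. Hence
$\varphi-\id$ has no zero, and by symmetry we may assume $\varphi<\id$. Then
$\lambda-\id$ is bounded below by a positive constant.

Let $b\in\R$ be the base of an attached tree. By iterating $\lambda$ we find
$z\in\Lambda$ with $z<b\le\lambda(z)$. Thus $\varphi\le z$ on $(-\infty,b]$. Take
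a jump to $z$ from the left. By Lemmas~\ref{jump} and~\ref{wide}(i), the points
$x_1,\dots,x_{\ell-1}$ form an antichain. If $\ell=e+1$, then some $b_t$ with
$1\le t\le e$ lies in $b+\Z$, and $b_t\le b-1$ by \eqref{left}.
Lemma~\ref{wide}(ii) then applies with $N=e+1$, which is a contradiction. So
$\ell\le e$.

The orbit of $z$ decreases to $-\infty$. Let $z'$ be its last point with
$z'\ge y$. Since $F^\ell(F(z'))<z'\le F^\ell(y)$, there is $u\in(F(z'),y]$ with
$F^\ell(u)=z'\ge u$. Then $u\notin\Lambda$ and $\max D^+(u)=\ell\le e$. By
Lemma~\ref{real} with $Z=\Lambda$, the map $F$ is of tree type. This
contradiction settles the present case.

\subsection{Proof of Theorem~\ref{A} when $F$ has a real fixed point}\label{fix}

Let $Z$ be the set of real fixed points of $F$. For $x\in\R\setminus Z$, let
$\alpha(x)<x<\beta(x)$ be the nearest points of $Z$. The next lemma uses only
that $F$ is not of tree type.

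\begin{lemma}\label{noreturn}
Let $x\in\R\setminus Z$ satisfy $\varphi(x)\ge x$. Then $\varphi\ge\id$ on
$(\alpha(x),x]$, and $r(F^t(x))>\alpha(x)$ for all $t\le e+1$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{cross}. Suppose that
$r(F^t(x))\le\alpha(x)$ with $t\le e+1$. Since
$F([\alpha(x),x])\supset[\alpha(x),x]$, some $v\in(\alpha(x),x]$ has $F^t(v)=x$.
So some $u\in[v,x]$ has $F^t(u)=\alpha(x)$. Then $1\in D^+(u)\subset[1,t-1]$, and
Lemma~\ref{real} shows that $F$ is of tree type.
\end{proof}

\begin{lemma}\label{good}
For every $z\in Z$ there is a jump to $z$ from the left such that $\varphi(y)>y$,
$\alpha(y)\ge z-1$, the points $x_1,\dots,x_{\ell-1}$ form an antichain, and
$b_1,\dots,b_{\ell-1}\in(\alpha(y),z)$.
\end{lemma}

\begin{proof}
Take any jump, and choose $j\ge0$ with $y+j\in(z-1,z)$. Since
$F^\ell([z-1,y+j])\supset[z-1,z+j]$, we may replace $y$ by a point of $(z-1,z)$.

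Suppose that the second alternative of Lemma~\ref{jump} holds. Then $\ell>1$ and
$b_t<z-1$. Put $u=\lambda(y)$, so that $F(u)=y$ and $u\notin Z$. By
Lemma~\ref{wide}(i), $u<y$. Since $F(u+1)>z$, \eqref{left} gives $u>z-1$. Then
$r(F^{t+1}(u))=b_t<\alpha(u)$, contrary to Lemma~\ref{noreturn}.

So we have an antichain, and $\ell\le e+1$. As $F^\ell(y)\ge\beta(y)$, the mirror
version of Lemma~\ref{noreturn} gives $\varphi(y)>y$. The last claim follows from
Lemma~\ref{noreturn} and \eqref{left}.
\end{proof}

All jumps below are those given by Lemma~\ref{good} or its mirror version.

\medskip
\noindent\textbf{Step 1: two opposite jumps.}
Start with a jump from $y_0$ to $z_0\in Z$ from the left. Put $z_1=\alpha(y_0)$,
and take a jump from $y_1$ to $z_1$ from the right. Put $z_2=\beta(y_1)$, and
continue alternately.

We claim that some $y_{k+1}$ lies between $z_k$ and $z_{k+1}$. Otherwise
\[
z_1>y_2>z_3>\cdots\qquad\text{and}\qquad z_0<y_1<z_2<y_3<\dots\le z_1+1.
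\]
Then $y_{2k+1}$ converges to a fixed point greater than $z_1$, whereas
$F^{e+1}(y_{2k+1})=z_{2k+1}\le z_1$. This contradicts continuity.

Up to symmetry, we therefore have a jump $(x_i)_{i\le\ell}$ from $y$ to $z>y$, and
a jump $(x'_j)_{j\le\ell'}$ from $y'\in(z',z)$ to $z'=\alpha(y)$. Since
$\varphi(y')<y'$, Lemma~\ref{noreturn} gives
\[
z'<y<y'<\beta(y')\le z\le z'+1.
\]
For $0<i<\ell$ and $0<j<\ell'$, the numbers $b_i=r(x_i)$ and $b'_j=r(x'_j)$ lie
in $(z',z)$.

\medskip
\noindent\textbf{Step 2: $\ell+\ell'\le e+2$.}
Suppose that some $x_i$ is above some $x'_j$ modulo $1$, and take $i$ least.
Since $z-z'\le1$, we have $x'_j\preceq x_i$. Let $V=\{x'_1,\dots,x'_{\ell'-1}\}$.
Truncation at $V$ does not change the orbit of $y'$, so
$\Per(F_V)\subset\Per(F)$. The $F_V$-orbit of $y$ is
\[
y,\ x_1,\dots,x_{i-1},\ x'_j,\dots,x'_{\ell'-1},\ z'.
\]
Modulo $1$, none of its outer points is above a later one, by the choice of $i$.
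None is above an earlier one, by Lemma~\ref{up}. So these points form an
antichain, and the orbit reaches $z'=\alpha(y)$ in at most $e+1$ steps. This
contradicts Lemma~\ref{noreturn} for $F_V$.

In the same way, using $z\ge\beta(y')$, no $x'_j$ is above an $x_i$ modulo $1$.
So the $\ell+\ell'-2$ outer points of the two jumps form an antichain, which
proves the claim.

\medskip
\noindent\textbf{Step 3: conclusion.}
For $0<i<\ell$ and $0<j<\ell'$ we claim that
\begin{equation}\label{between}
y<b_i<y'\qquad\text{and}\qquad b'_j>y.
\end{equation}
If $b_i\ge y'$, then some point of $(z',y]$ reaches $y'$ in $i$ steps, and hence
$z'$ in $i+\ell'\le e+1$ steps. This contradicts Lemma~\ref{noreturn}. Likewise,
if $b'_j\le y$, then some point of $[y',\beta(y'))$ reaches $z$ in
$j+\ell\le e+1$ steps, contrary to the mirror version of that lemma. Finally, the
set $\{s\ge1:r(F^s(y))\le y\}$ is contained in $[1,\ell-1]\subset[1,e]$, so it is
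empty by the mirror version of Lemma~\ref{real}. This proves \eqref{between}.

Let $u$ be the largest point of $(z',y]$ with $F^\ell(u)=y'$. Then
$r\circ F^\ell\ge y'$ on $[u,y]$. Suppose that $r(F^s(u))\le y$ for some
$0<s<\ell$. Since $b_s>y$, some $w\in[u,y]$ has $F^s(w)=y$. But then
$r(F^\ell(w))=b_{\ell-s}<y'$, which is impossible. Together with
\eqref{between}, this shows that
\[
D^+(u)=\{1,2,\dots,\ell+\ell'-1\}.
\]
Lemmas~\ref{real} and~\ref{tail} now give
$\Per(F)\supset\{1\}\cup\{n:n\ge\ell+\ell'\}\supset A(1)$. This last
contradiction completes the proof of Theorem~\ref{A}. \qed

\section{The set of periods of a given rotation number}\label{last}

\begin{proof}[Proof of Theorem~\ref{D}]
By \cite[Theorem~3.11]{AR08}, the set $\Per(0,H)$ is cofinite whenever $H\in\Li$
and $0\in\Int(\RotR(H))$. Taking $H=F^q-p$ and using \eqref{power}, we see that
$\Per(p/q,F)$ is a cofinite subset of $q\N$.

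Conversely, let $E\subset q\N$ contain all multiples of $q$ greater than some
$M\ge2$. Let $\theta$ be a permutation of a set $\{1,\dots,K\}$, possibly empty,
that consists of one cycle of length $n$ for each $n\in E\cap[1,M]$. Fix an
integer $w_0<p/q$. Choose integers $w_1,\dots,w_K$ with average $p/q$ on every
cycle of $\theta$, in such a way that, for all integers $a_j\ge0$ with
$\sum a_j\le M$,
\begin{equation}\label{generic}
\sum_{j=0}^K a_j\Bigl(w_j-\frac pq\Bigr)=0\ \Longrightarrow\
a_0=0\text{ and }a_{\theta(j)}=a_j\text{ for }1\le j\le K.
\end{equation}
This is possible. The vectors with the required averages form a translate of a
lattice, and each of the finitely many vectors $(a_j)$ that are not
$\theta$-invariant excludes only a proper affine subspace of it. For an invariant
vector, the sum equals $a_0(w_0-p/q)$.

\smallskip
\noindent\emph{The map.} Let $L$ be the segment attached at $0$, parametrized by
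the height in $[0,1]$. Divide it into equal intervals $I_0,\dots,I_{K+1}$,
numbered upwards. Let $c_j$ be the midpoint of $I_j$, and let $\eta$ be the
height of $c_0$. The map $F$ sends the endpoints of all these intervals to $w_0$,
and is defined as follows:
\begin{itemize}
\item each half of $I_0$ is mapped affinely onto $L+w_0$;
\item for $1\le j\le K$, each half of $I_j$ is mapped affinely onto
$[w_0,c_{\theta(j)}+w_j]$;
\item $F(I_{K+1})=[-R,R]\subset\R$, where $R$ is large;
\item on $J=[0,\frac12]\subset\R$, the image runs up $L+w_0$ to height
$\eta^{M-1}$ and back;
\item $J'=[\frac12,1]\subset\R$ is mapped affinely onto $[w_0,w_0+1]$.
\end{itemize}

\smallskip
\noindent\emph{Periods at most $M$.} The points $c_1,\dots,c_K$ realize all
periods in $E\cap[1,M]$ with rotation number $p/q$. Real cycles have rotation
number $w_0$. A cycle with both real and outer points enters $L+\Z$ at height at
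most $\eta^{M-1}$, and so has period greater than $M$.

Consider then an outer cycle with period at most $M$ and rotation number $p/q$.
Say that it lies in $I_{j(t)}+\Z$ at time $t$, so that $0\le j(t)\le K$. Apply
\eqref{generic} to its numbers of visits to the $I_j$. We get $j(t)\ge1$ for all
$t$, and the sums of $j(t+1)$ and of $\theta(j(t))$ over a period are equal. But
$j(t+1)\le\theta(j(t))$ by construction, so equality holds for every $t$. The
cycle thus follows one cycle of $\theta$ and stays in the lower halves of the
$I_j$. Its return map is increasing, so its period is the length of that cycle of
$\theta$. Hence $\Per(p/q,F)\cap[1,M]=E\cap[1,M]$.

\smallskip
\noindent\emph{Periods greater than $M$.} Let $U_i\subset L$ be the interval of
heights $[0,\eta^i]$. Modulo $1$ there are loops of coverings
\[
I_{K+1}\to J'\to\dots\to J'\to J\to U_{M-1}\to\dots\to U_1\to I_{K+1}
\]
of every length $n\ge M+1$, in which $J'$ occurs $n-M-1$ times. Any concatenation
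of these loops is followed by a periodic point \cite[Lemma~1.2.7]{ALM}. Let $n_0$
be the least multiple of $q$ greater than $M$. If $R$ is large, then for each
multiple $n$ of $q$ in $[n_0,2n_0]$ we can choose the translation in the first
arrow so that the loop has total displacement $np/q$. We can also obtain a larger
displacement. Since $w_0<p/q$, it follows that $p/q\in\Int(\RotR(F))$.

The loop of length $n_0$ gives the period $n_0$. Every larger multiple of $q$ is
$n'+jn_0$, with $q\mid n'$, $n_0<n'\le2n_0$ and $j\ge0$. Concatenate the loop of
length $n'$ with $j$ loops of length $n_0$. The resulting orbit has return times
$n',n_0,\dots,n_0$ to $I_{K+1}+\Z$, so its least period is $n'+jn_0$. Therefore
$\Per(p/q,F)=E$.
\end{proof}

\end{document}
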